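\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\kt}{{\widetilde k}}
\newcommand{\Ft}{{\widetilde F}}
\newcommand{\co}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gM}{\mathfrak M}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gs}{\mathfrak s}
\newcommand{\Sf}{S_{\mathrm f}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

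\begin{document}

\title[Paired quadratic fields]
{A short proof of the mean value theorem for paired quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kable and Yukie used the zeta function of a prehomogeneous vector space
to determine the mean value of the product of class numbers and
regulators of paired quadratic extensions. We derive their theorem, over
any number field and under any finite set of local conditions, from class
field theory and the P\'olya--Vinogradov inequality. The proof gives a
power-saving error term and one formula for all the local densities. It
also corrects two dyadic densities in the original statement.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For a number field $K$, write $\Delta_K$ for its discriminant, $h_K$ for
its class number and $R_K$ for its regulator. Let $\kt=k(\sqrt{d_0})$ be
a quadratic extension of a number field $k$. Every other quadratic
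extension $F=k(\sqrt d)$ is \emph{paired} with $F^*=k(\sqrt{d_0d})$, and
the two generate a biquadratic extension $\Ft$ of $k$. Kable and Yukie
\cite{KY1,KY2} found the mean values of $h_FR_Fh_{F^*}R_{F^*}$ and of
$h_\Ft R_\Ft$ when $F$ is ordered by discriminant and has prescribed
completions at finitely many places. The purpose of this paper is to give
a short proof of their theorem.

The general statements are Theorem \ref{main} and Corollary \ref{cor}.
To illustrate them, take $k=\Q$ and impose a condition only at infinity.
Write $|\Delta_\kt|=\prod_pp^{\delta_p}$ and put
\[
E_p'=\begin{cases}
1-3p^{-3}+2p^{-4}+p^{-5}-p^{-6}&\text{$p$ split in $\kt$},\\
(1+p^{-2})(1-p^{-2}-p^{-3}+p^{-4})&\text{$p$ inert in $\kt$},\\
(1-p^{-1})(1+p^{-2}-p^{-3}+p^{-2\delta_p-1})&\text{$p$ ramified in $\kt$}.
\end{cases}
\]
Let $M=|\Delta_\kt|^{1/2}\zeta_\kt(2)\prod_pE_p'$. Let $c_+=16$ and
$c_-=4\pi^2$ if $\kt$ is real, and let $c_+=c_-=8\pi$ if $\kt$ is
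imaginary.

\begin{thm}\label{overQ}
As $F$ runs over the quadratic fields other than $\kt$,
\begin{align*}
\lim_{X\to\infty}X^{-2}\sum_{0<\pm\Delta_F\le X}h_FR_Fh_{F^*}R_{F^*}
&=c_\pm^{-1}M,\\
\lim_{X\to\infty}X^{-2}\sum_{0<\pm\Delta_F\le X}h_\Ft R_\Ft
&=c_\pm^{-1}h_\kt R_\kt M.
\end{align*}
\end{thm}

These constants differ in two respects from those printed in \cite{KY1}.
First, the term $-2p^{-6}$ in the introduction of \cite{KY1} is a misprint
for the $-p^{-6}$ found in \S7 of that paper. Second, if a dyadic place
ramifies in $\kt$, then two entries of Table~2 of \cite{KY1} are
incorrect, and so is the Euler factor at that place. Section
\ref{compare} shows, independently of our proof, that the printed
statement contradicts the symmetry $F\leftrightarrow F^*$. What we prove
is the full theorem with these values corrected. If no dyadic place
ramifies in $\kt$, the theorem in \S7 of \cite{KY1} holds as printed. All
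our comparisons are with the 1999 arXiv text.

Mean values of class numbers have been studied by several methods. Over
$\Q$ it is classical to truncate the series for $L(1,\chi)$ and average it
term by term; see Siegel \cite{Si} and, for higher moments, Barban
\cite{Ba} and Granville and Soundararajan \cite{GS}. Goldfeld and
Hoffstein \cite{GH} used Eisenstein series of half-integral weight. Over a
general number field, Datskovsky \cite{Da}, Kable and Yukie, and Taniguchi
\cite{Ta1,Ta2} used prehomogeneous vector spaces. The only earlier proof
of the present theorem that we know is the original one. It rests on
Yukie's analysis \cite{Yu} of the zeta function for pairs of binary
Hermitian forms, and it further requires uniform bounds for local orbital
integrals, a filtering process, a Tauberian theorem and a volume
computation for each type of orbit. The wildly ramified volumes occupy
the whole of \cite{KY2}.

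Our observation is that the classical method works over every number
field, so that none of this is needed. The proof has three steps.
\begin{itemize}
\item[(1)] Average $\chi(\ga)$ over the quadratic characters $\chi$ in the
family. Orthogonality on the $S$-units turns this average into finitely
many ordinary character sums.
\item[(2)] Truncate the two $L$-values attached to $F$ and $F^*$ at
$X^{3/4}$, multiply them, and apply (1).
\item[(3)] Insert the result into the class number formula.
\end{itemize}
The only substantial estimate used is Landau's 1918 version of the
P\'olya--Vinogradov inequality, which concerns a single character. The
ideas in the individual steps are not new. Over $\Q$, step (1) corresponds
to \cite[Lemma 4.1]{GS}. The description of abelian extensions through
$S$-ideles and $S$-units is the one used to count them by Wright \cite{Wr}
and Wood \cite{Wo}.

The paper is organized as follows. Section \ref{notation} fixes notation,
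and section \ref{review} states the classical results that we quote.
Steps (1) and (2) are carried out in section \ref{prelim} and step (3) in
section \ref{final}. In section \ref{local} we put the Euler factors in
closed form, and in section \ref{compare} we compare the constants with
those of \cite{KY1}.

\section{Notation}\label{notation}

Let $n=[k:\Q]$ and $\theta=1/(n+2)$. The set of infinite places of $k$ is
$\gM_\infty$, and $\Sf$ is the set of finite places in a set $S$. At a
finite place $v$ we have the ring of integers $\co_v$ of $k_v$, a
uniformizer $\pi_v$ and the prime ideal $\gp_v$, of norm $q_v$. We put
$t_v=q_v^{-1}$. Ideals are non-zero integral ideals of $k$, their norm is
$\cN$, and $\mu$ is the M\"obius function. The letter $\epsilon$ denotes an
arbitrarily small positive number, not always the same. Implied constants
depend only on $k$, $\kt$, $S$ and $\epsilon$. We often use the fact that
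$\ga$ has $O(\cN(\ga)^\epsilon)$ divisors.

If $K$ has $r_1(K)$ real places, $r_2(K)$ complex places and $e_K$ roots of
unity, we put
\[
c(K)=2^{r_1(K)}(2\pi)^{r_2(K)},\qquad \gC_K=c(K)h_KR_Ke_K^{-1}.
\]
By the class number formula, the residue of $\zeta_K$ at $1$ is
$\rho_K=|\Delta_K|^{-1/2}\gC_K$. We write $r_i=r_i(k)$.

A \emph{quadratic character} is a continuous homomorphism to $\{\pm1\}$,
possibly trivial. If $v$ is finite and $\omega$ is a quadratic character
of $k_v^\times$, then $f(\omega)$ is the exponent of its conductor. We put
$L_v(\omega)=(1-\omega(\pi_v)t_v)^{-1}$ if $f(\omega)=0$, and
$L_v(\omega)=1$ otherwise.

A quadratic character $\chi=\prod_v\chi_v$ of the idele class group
$\A^\times/k^\times$ defines a completely multiplicative function on
ideals, with $\chi(\gp_v)=\chi_v(\pi_v)$ if $\chi_v$ is unramified and
$\chi(\gp_v)=0$ otherwise. The norm of its conductor is $\cN(\chi)$, its
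$L$-function is $L(s,\chi)$, and $L^S(s,\chi)$ is that function with the
Euler factors in $S$ removed.

\section{A review of quadratic characters}\label{review}

We use the following facts from class field theory (see \cite{We}).
Extensions $F/k$ of degree at most two correspond bijectively to quadratic
characters $\chi_F$ of $\A^\times/k^\times$. The conductor of $\chi_F$ is
the relative discriminant $\Delta_{F/k}$, and prescribing $\chi_{F,v}$ is
the same as prescribing the completion of $F$ above $v$. We put
\[
\eta=\chi_\kt,\qquad \delta_v=f(\eta_v),
\]
so that $\chi_{F^*}=\chi_F\eta$. If $b\in k^\times$ is a unit at a finite
non-dyadic place $v$, then $\chi_{k(\sqrt b)}(\gp_v)$ is the quadratic
residue symbol $\leg b{\gp_v}$. Every local quadratic character satisfies
\begin{equation}\label{fbound}
f(\omega)\le \ord_v(4)+1,
\end{equation}
because $1+4\pi_v\co_v$ consists of squares by Hensel's lemma.

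Let $K/k$ be quadratic or biquadratic. Then
$\zeta_K(s)=\zeta_k(s)\prod L(s,\chi)$ and
$|\Delta_K|=|\Delta_k|^{[K:k]}\prod\cN(\chi)$, where $\chi$ runs over the
non-trivial characters belonging to $K/k$. Hence
\begin{equation}\label{cnf}
\gC_K=\gC_k\prod_\chi|\Delta_k|^{1/2}\cN(\chi)^{1/2}L(1,\chi).
\end{equation}

We also quote two estimates, both for $x\ge1$. The first is the ideal
count \cite[Ch.~VI, \S3]{Lang}
\begin{equation}\label{weber}
\#\{\ga:\cN(\ga)\le x\}=\rho_kx+O(x^{1-1/n}).
\end{equation}
The second is due to P\'olya and Vinogradov for $n=1$ and to Landau
\cite{La} in general (see also \cite[Theorem 8]{BDM}). For every
non-trivial quadratic character $\psi$ of $\A^\times/k^\times$,
\begin{equation}\label{landau}
\sum_{\cN(\ga)\le x}\psi(\ga)\ll
\cN(\psi)^{\frac1{n+1}}\bigl(\log 2\cN(\psi)\bigr)^n\,x^{\frac{n-1}{n+1}},
\end{equation}
with an implied constant depending only on $k$. We need them in the
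following weaker form.

\begin{lem}\label{pv}
Let $\psi$ be a quadratic character of $\A^\times/k^\times$ whose conductor
divides $\gq$. Put $\rho(\psi,\gq)=\rho_k\prod_{\gp_v\mid\gq}(1-t_v)$ if
$\psi=1$, and $\rho(\psi,\gq)=0$ otherwise. For all $x>0$,
\begin{align}
\sum_{\substack{\cN(\ga)\le x\\(\ga,\gq)=1}}\psi(\ga)
&=\rho(\psi,\gq)\,x
+O\bigl(x^{1-\theta}\cN(\gq)^{\theta/2+\epsilon}\bigr),\label{pv1}\\
\sum_{\substack{\cN(\ga)\le x\\(\ga,\gq)=1}}\mu(\ga)^2\psi(\ga)
&=\rho(\psi,\gq)\,x\prod_{\gp_v\nmid\gq}(1-t_v^2)
+O\bigl(x^{1-\theta}\cN(\gq)^{\theta/2+\epsilon}\bigr).\label{pv2}
\end{align}
\end{lem}

\begin{proof}
Put $Q=\cN(\gq)$ and $T(x)=\sum_{\cN(\ga)\le x}\psi(\ga)$. If $\psi\ne1$,
then the trivial bound and \eqref{landau} give
\[
T(x)\ll Q^\epsilon x\min\{1,(Q^{1/2}/x)^{2/(n+1)}\}
\le x^{1-\theta}Q^{\theta/2+\epsilon},
\]
because $\theta\le2/(n+1)$. If $\psi=1$, then
$T(x)=\rho_kx+O(x^{1-\theta})$, by \eqref{weber} for $x\ge1$ and trivially
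for $x<1$. The left side of \eqref{pv1} is
$T_\gq(x)=\sum_{\gm\mid\gq}\mu(\gm)\psi(\gm)T(x/\cN(\gm))$, a sum of
$O(Q^\epsilon)$ terms, and \eqref{pv1} follows.

Since $\mu(\ga)^2=\sum_{\gm^2\mid\ga}\mu(\gm)$, the left side of
\eqref{pv2} is $\sum_{(\gm,\gq)=1}\mu(\gm)T_\gq(x/\cN(\gm)^2)$. Apply
\eqref{pv1} to every term. The errors are summable because
$2(1-\theta)>1$.
\end{proof}

\section{A preliminary mean value theorem}\label{prelim}

Call a finite set $S$ of places \emph{large} if it contains the infinite
places, the dyadic places and the places ramified in $\kt$, and if the ring
$\co_S$ of $S$-integers is a principal ideal domain. Since the class group
is finite, every finite set of places lies in a large one.

In this section $S$ is large and $\gs=4\prod_{v\in\Sf}\gp_v$. We fix a
quadratic character $\omega_v$ of $k_v^\times$ for each $v\in S$. Let $\cX$
be the set of quadratic characters $\chi$ of $\A^\times/k^\times$ with
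$\chi_v=\omega_v$ for all $v\in S$. Let $\gd_\chi$ be the part of the
conductor of $\chi$ prime to $\gs$, which is squarefree by \eqref{fbound}.
For $X\ge1$ put
\[
\cX(X)=\{\chi\in\cX:\ \chi\ne1,\eta,\quad \cN(\gd_\chi)\le X\}.
\]

\begin{prop}\label{orth}
Let $\ga$ be prime to $\gs$. Put $g(\ga)=\prod_{\gp_v\mid\ga}(1+t_v)^{-1}$
if $\ga$ is the square of an ideal, and $g(\ga)=0$ otherwise. Then
\[
\sum_{\chi\in\cX(X)}\chi(\ga)
=A_S\,g(\ga)X+O\bigl(X^{1-\theta}\cN(\ga)^{\theta/2+\epsilon}\bigr),
\]
where $A_S=2^{-\#S}\rho_k\prod_{v\in\Sf}(1-t_v)\prod_{v\notin S}(1-t_v^2)$.
\end{prop}

\begin{proof}
Let $J=\prod_{v\in S}k_v^\times\times\prod_{v\notin S}\co_v^\times$. As
$\co_S$ is principal, $\A^\times=k^\times J$, and so
$\A^\times/k^\times\cong J/\co_S^\times$. For $v\notin S$ the only
non-trivial quadratic character of $\co_v^\times$ is the residue symbol.
Thus a quadratic character of $J$ with components $\omega_v$ on $S$ amounts
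to a squarefree ideal $\gd$ prime to $\gs$. Write
$\Omega(b)=\prod_{v\in S}\omega_v(b)$ for $b\in k^\times$. It follows that
$\chi\mapsto\gd_\chi$ is a bijection from $\cX$ onto the set of those $\gd$
for which
\[
\Omega(u)\leg u\gd=1\qquad\text{for all }u\in\co_S^\times.
\]

Choose a generator $a$ of $\ga\co_S$. If $\gd_\chi$ is prime to $\ga$, then
the relation $\prod_v\chi_v(a)=1$ says that
$\chi(\ga)=\Omega(a)\leg a{\gd_\chi}$. Otherwise $\chi(\ga)=0$. By the unit
theorem, $U=\co_S^\times/(\co_S^\times)^2$ has order $2^{\#S}$.
Orthogonality of characters on $U$ therefore gives
\begin{equation}\label{identity}
\sum_{\substack{\chi\in\cX\\ \cN(\gd_\chi)\le X}}\chi(\ga)
=2^{-\#S}\sum_{u\in U}\Omega(ua)
\sum_{\substack{\cN(\gd)\le X\\(\gd,\gs\ga)=1}}\mu(\gd)^2\leg{ua}\gd .
\end{equation}

In the inner sum, $\leg{ua}\gd=\psi(\gd)$ for the character $\psi$ of
$k(\sqrt{ua})$. This character is unramified at primes not dividing
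$\gs\ga$, so its conductor divides $\gs\ga$ by \eqref{fbound}. It is
trivial exactly when $ua$ is a square, and then $\Omega(ua)=1$. This
happens for one $u\in U$ if $\ga$ is a square, and for none otherwise. Now
apply \eqref{pv2} with $\gq=\gs\ga$. Removing $\chi=1,\eta$ changes the sum
by at most $2$.
\end{proof}

All the local constants will come from one expression. For any finite
place $v$ and any quadratic character $\omega$ of $k_v^\times$, define
\begin{equation}\label{weight}
w_v(\omega)=\tfrac12\,
t_v^{(3f(\omega)-f(\omega\eta_v)+\delta_v)/2}\,
L_v(\omega)L_v(\omega\eta_v),
\qquad W_v=\sum_\omega w_v(\omega).
\end{equation}

\begin{thm}\label{Lmean}
We have
\[
\sum_{\chi\in\cX(X)}L^S(1,\chi)L^S(1,\chi\eta)
=B_SX+O(X^{1-\theta/4+\epsilon}),
\]
where $B_S$ is the absolutely convergent product
\[
B_S=2^{-\#S}\rho_k\prod_{v\in\Sf}(1-t_v)\prod_{v\notin S}(1-t_v)W_v.
\]
\end{thm}

\begin{proof}
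All ideals summed over in this proof are prime to $\gs$. Put $Y=X^{3/4}$.
Let $\chi\in\cX(X)$ and let $\psi$ be $\chi$ or $\chi\eta$. Then $\psi\ne1$,
its conductor divides $\gq=\gs\gd_\chi$, and it vanishes at the primes
dividing $\gd_\chi$. Since $\cN(\gq)\ll X$, \eqref{pv1} and partial
summation show that the series for $L^S(s,\psi)$ converges for
$\operatorname{Re}s>1-\theta$ and that
\[
L^S(1,\psi)-\sum_{\cN(\ga)\le Y}\frac{\psi(\ga)}{\cN(\ga)}
\ll X^{\theta/2+\epsilon}Y^{-\theta}=X^{-\theta/4+\epsilon}.
\]
The finite sum is $O(\log 2X)$. Multiplying the two approximations, we get
\[
L^S(1,\chi)L^S(1,\chi\eta)
=\sum_{\cN(\ga),\,\cN(\gb)\le Y}\frac{\eta(\gb)\chi(\ga\gb)}{\cN(\ga\gb)}
+O(X^{-\theta/4+\epsilon}).
\]
Sum this over the $O(X)$ elements of $\cX(X)$ and apply Proposition
\ref{orth} to $\ga\gb$. The errors from that proposition add up to
\[
\ll X^{1-\theta}
\Bigl(\sum_{\cN(\ga)\le Y}\cN(\ga)^{\theta/2-1+\epsilon}\Bigr)^2
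\ll X^{1-\theta+\epsilon}Y^\theta=X^{1-\theta/4+\epsilon}.
\]
The sum in the theorem is therefore
\[
A_SX\sum_{\cN(\ga),\,\cN(\gb)\le Y}\frac{\eta(\gb)g(\ga\gb)}{\cN(\ga\gb)}
+O(X^{1-\theta/4+\epsilon}).
\]

Extend the last sum to all $\ga,\gb$. Each new non-zero term has
$\ga\gb=\gm^2$ with $\cN(\gm)>Y^{1/2}$, so the absolute values of the new
terms add up to
\[
\ll\sum_{\cN(\gm)>Y^{1/2}}\cN(\gm)^{-2+\epsilon}\ll X^{-3/8+\epsilon}.
\]
This is admissible. The completed sum converges absolutely and equals
$\prod_{v\notin S}\bigl(1+(G_v-1)/(1+t_v)\bigr)$, where
\[
G_v=\sum_{\substack{i,j\ge0\\ i+j\text{ even}}}\eta(\gp_v)^jt_v^{i+j}
=\frac12\sum_{\omega\text{ unramified}}L_v(\omega)L_v(\omega\eta_v).
\]
Together with the factor $1-t_v^2$ of $A_S$, a place $v\notin S$ thus
contributes $(1-t_v)(G_v+t_v)$. At such a place $\delta_v=0$, and there are
two ramified quadratic characters, each with $w_v(\omega)=t_v/2$. Hence
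$G_v+t_v=W_v$.
\end{proof}

\section{The mean value theorem}\label{final}

For a finite place $v$, let $z_v$ be $(1-t_v^2)^2$, $1-t_v^4$ or $1-t_v^2$
according as $v$ is split, inert or ramified in $\kt$. Then
$\prod_vz_v^{-1}=\zeta_\kt(2)$. The \emph{local densities} are
\begin{equation}\label{density}
E_v'(\omega)=(1-t_v)z_vw_v(\omega),\qquad
E_v'=\sum_\omega E_v'(\omega)=(1-t_v)z_vW_v.
\end{equation}
Proposition \ref{euler} below gives $E_v'$ in closed form. If
$\omega_S=(\omega_v)_{v\in S}$ is a tuple of quadratic characters of the
groups $k_v^\times$, we write $F\approx\omega_S$ when $F\ne\kt$ is a
quadratic extension of $k$ with $\chi_{F,v}=\omega_v$ for all $v\in S$.

\begin{thm}\label{main}
For every finite set of places $S\supseteq\gM_\infty$ and every tuple
$\omega_S$,
\[
\sum_{\substack{F\approx\omega_S\\ \cN(\Delta_{F/k})\le X}}\gC_F\gC_{F^*}
=C(\omega_S)X^2+O\bigl(X^{2-\frac1{4n+8}+\epsilon}\bigr),
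\]
where
\[
C(\omega_S)=2^{-(r_1+r_2+1)}|\Delta_\kt/\Delta_k|^{1/2}\gC_k^3\,\zeta_\kt(2)
\prod_{v\in\Sf}E_v'(\omega_v)\prod_{v\notin S}E_v'.
\]
\end{thm}

\begin{proof}
If we add a place $v$ to $S$ and sum over the finitely many choices of
$\omega_v$, then both the left side and the main term are unchanged. We may
therefore assume that $S$ is large. Put
\[
D=\prod_{v\in\Sf}q_v^{f(\omega_v)},\qquad
D^*=\prod_{v\in\Sf}q_v^{f(\omega_v\eta_v)},\qquad
\Lambda=\prod_{v\in\Sf}L_v(\omega_v)L_v(\omega_v\eta_v).
\]
For $\chi\in\cX$ we have $\cN(\chi)=D\cN(\gd_\chi)$ and
$\cN(\chi\eta)=D^*\cN(\gd_\chi)$. So the fields in the sum correspond to
the characters $\chi\in\cX(X/D)$, and \eqref{cnf} gives
\[
\gC_F\gC_{F^*}=|\Delta_k|\gC_k^2(DD^*)^{1/2}\Lambda\cdot
\cN(\gd_\chi)L^S(1,\chi)L^S(1,\chi\eta).
\]
By Theorem \ref{Lmean} and partial summation, the sum equals
\[
\tfrac12|\Delta_k|\gC_k^2(DD^*)^{1/2}\Lambda\,B_S\,(X/D)^2
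+O(X^{2-\theta/4+\epsilon}).
\]
Since $\prod_{v\in\Sf}q_v^{\delta_v}=\cN(\eta)=|\Delta_\kt|/|\Delta_k|^2$,
the definition \eqref{weight} gives
\[
2^{-\#\Sf}D^{-2}(DD^*)^{1/2}\Lambda
=\frac{|\Delta_\kt|^{1/2}}{|\Delta_k|}\prod_{v\in\Sf}w_v(\omega_v).
\]
Also $\#S=r_1+r_2+\#\Sf$ and $\rho_k=|\Delta_k|^{-1/2}\gC_k$. The
coefficient of $X^2$ is thus
\[
2^{-(r_1+r_2+1)}|\Delta_\kt/\Delta_k|^{1/2}\gC_k^3
\prod_{v\in\Sf}(1-t_v)w_v(\omega_v)\prod_{v\notin S}(1-t_v)W_v,
\]
which is $C(\omega_S)$ by \eqref{density}.
\end{proof}

The numbers $c(F)$, $c(F^*)$ and $c(\Ft)$ are determined by the infinite
components of $\omega_S$. So we may put $c(\omega_S)=c(F)c(F^*)$ and
$\widetilde c(\omega_S)=c(\Ft)$ for $F\approx\omega_S$.

\begin{cor}\label{cor}
With the sums taken over the same fields as in Theorem \ref{main},
\begin{align*}
\lim_{X\to\infty}X^{-2}\sum h_FR_Fh_{F^*}R_{F^*}
&=\frac{e_k^2}{c(\omega_S)}\,C(\omega_S),\\
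\lim_{X\to\infty}X^{-2}\sum h_\Ft R_\Ft
&=\frac{c(\kt)h_\kt R_\kt}{\widetilde c(\omega_S)\gC_k^2}\,C(\omega_S).
\end{align*}
\end{cor}

\begin{proof}
A quadratic extension that contains a new root of unity is generated by
it, and only finitely many roots of unity have degree at most $4n$ over
$\Q$. Hence $e_F=e_{F^*}=e_k$ and $e_\Ft=e_\kt$ for all but finitely many
$F$. Moreover $\gC_\Ft=\gC_k^{-2}\gC_\kt\gC_F\gC_{F^*}$ by \eqref{cnf}.
Both formulas now follow from Theorem \ref{main} and the definition of
$\gC_K$.
\end{proof}

For $k=\Q$ and $S=\gM_\infty$ we have $\gC_k=1$, $e_k=2$ and
$c(\omega_S)=4\widetilde c(\omega_S)/c(\kt)=c_\pm$. Proposition \ref{euler}
gives $C(\omega_S)=M/4$, and we obtain Theorem \ref{overQ}.

\begin{rem}
The proof of Theorem \ref{main} never uses $\eta\ne1$. It remains valid for
$\eta=1$ if we read $F^*=F$, $\Delta_\kt=\Delta_k^2$ and
$\zeta_\kt=\zeta_k^2$, with every place split. This gives the mean value of
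$h_F^2R_F^2$, which Taniguchi \cite{Ta2} obtained under the assumption that
at least two of the $\omega_v$ are non-trivial.
\end{rem}

\section{Computation of the local densities}\label{local}

Fix a finite place $v$ and drop it from $q_v$, $t_v$, $\pi_v$ and
$\delta_v$. Put $m=\ord_v(2)$, which is $0$ at non-dyadic places. For a
quadratic character $\omega$ of $k_v^\times$ we write $f=f(\omega)$ and
$f^*=f(\omega\eta_v)$. The following count is well known (compare the last
remark of \cite{Ta1}).

\begin{lem}\label{count}
The number of $\omega$ with $f\le j$ is $2q^{\lfloor j/2\rfloor}$ if
$0\le j\le2m$, and $4q^m$ if $j>2m$. Thus the ramified $\omega$ consist of
$2q^i(1-t)$ characters with $f=2i$ for each $1\le i\le m$, and $2q^m$
characters with $f=2m+1$.
\end{lem}

\begin{proof}
There are two choices for $\omega(\pi)$. The number of quadratic characters
of the finite abelian group $(\co_v/\pi^j\co_v)^\times$ equals the number of
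solutions of $(x-1)(x+1)\equiv0\pmod{\pi^j}$. The two factors differ by
$2$. So either they have the same order, less than $m$, or the smaller of
their orders is $m$. For $j\le2m$ the congruence therefore says that
$\ord_v(x-1)\ge j/2$, and it has $q^{\lfloor j/2\rfloor}$ solutions. For
$j>2m$ it says that $x\equiv\pm1\pmod{\pi^{j-m}}$, and it has $2q^m$
solutions.
\end{proof}

\begin{prop}\label{euler}
For every finite place $v$,
\[
E_v'=\begin{cases}
1-3t^3+2t^4+t^5-t^6&\text{if $v$ is split in $\kt$},\\
(1+t^2)(1-t^2-t^3+t^4)&\text{if $v$ is inert in $\kt$},\\
(1-t)(1+t^2-t^3+t^{2\delta+1})&\text{if $v$ is ramified in $\kt$}.
\end{cases}
\]
\end{prop}

\begin{proof}
Suppose that $\delta=0$. Then $f^*=f$, and by Lemma \ref{count} the ramified
characters contribute $\sum_{i=1}^m(1-t)t^i+t^{m+1}=t$ to $W_v$. The two
unramified characters contribute $(1+t^2)/(1-t^2)^2$ if $v$ is split and
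$1/(1-t^2)$ if $v$ is inert. Multiplying by $(1-t)z_v$ gives the first two
formulas.

Now let $\delta>0$. The two characters with $f=0$ have weights
$w_v(\omega)=\frac12(1\pm t)^{-1}$, and the two with $f^*=0$ have weights
$\frac12t^{2\delta}(1\pm t)^{-1}$. Together they contribute
$(1+t^{2\delta})/(1-t^2)$.

Every other character has weight $\frac12t^{(3f-f^*+\delta)/2}$. Each of
$\omega$, $\omega\eta_v$, $\eta_v$ is the product of the other two, so the
largest of $f,f^*,\delta$ occurs at least twice. This leaves the following
cases.
\begin{equation}\label{classes}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
(f,f^*)&\text{Conditions}&\text{Number}&\text{Total weight}\\
\hline
(2i,\delta)&0<2i<\delta&2q^i(1-t)&(1-t)t^{2i}\\
(\delta,2i)&0<2i<\delta&2q^i(1-t)&(1-t)t^{2\delta-2i}\\
(\delta,\delta)&\delta=2l&2q^l(1-2t)&(1-2t)t^{2l}\\
(2i,2i)&\delta=2l,\ l<i\le m&2q^i(1-t)&(1-t)t^{i+l}\\
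(2m+1,2m+1)&\delta=2l&2q^m&t^{m+l+1}\\
\hline
\end{array}
\end{equation}
The numbers come from Lemma \ref{count}, applied to $\omega\eta_v$ in the
second row. The number with $f=f^*=\delta$ is
$\#\{f\le\delta\}-2\#\{f<\delta\}$. This gives the third row, and it
vanishes if $\delta=2m+1$.

The last three rows occur only for even $\delta$, and their weights add up
to $(1-2t)t^\delta+t^{\delta+1}=(1-t)t^\delta$. For either parity of
$\delta$, the whole table therefore contributes
$(1-t)\sum_{i=1}^{\delta-1}t^{2i}$. Hence
\[
(1-t^2)W_v=1+t^{2\delta}+(1-t)(t^2-t^{2\delta})
=1+t^2-t^3+t^{2\delta+1}.\qedhere
\]
\end{proof}

\section{Comparison with the original constants}\label{compare}

In \cite[\S7]{KY1} a local condition is an orbit in a vector space. The
orbits correspond to the extensions of $k_v$ of degree at most two, and so
to our characters $\omega$. At dyadic places some orbits are grouped
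together by a relation $\asymp$, which records the discriminants of
$F_v/k_v$ and $\Ft_v/\kt_v$. By the conductor--discriminant formula, each
group consists of all $\omega$ with given positive values of $f$ and $f^*$.
Summing Theorem \ref{main} and Corollary \ref{cor} over the groups gives
the main theorem of \cite{KY1} and its two corollaries. The constant
called $\varepsilon_v$ there is $(1-t^2)E_v'(\omega)$, and
$\bar\varepsilon_v$ is its sum over a group.

Let $\xi$ be the non-trivial unramified quadratic character. Formulas
\eqref{weight} and \eqref{density} give the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
v&\omega&\text{Index in \cite{KY1}}&(1-t^2)E_v'(\omega)\\
\hline
\text{split}&1&\text{(sp)}&\frac12(1+t)(1-t^2)^2\\
&\xi&\text{(sp ur)}&\frac12(1-t)^3(1-t^2)\\
&f>0&\text{(sp rm)}&\frac12t^f(1-t)(1-t^2)^3\\
\hline
\text{inert}&1,\ \xi&\text{(in), (in ur)}&\frac12(1-t)(1-t^4)\\
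&f>0&\text{(in rm)}&\frac12t^f(1-t)(1-t^2)(1-t^4)\\
\hline
\text{ramified}&1&\text{(rm)}&\frac12(1-t^2)^2\\
&\xi&\text{(rm ur)}&\frac12(1-t)^2(1-t^2)\\
&\eta_v&\text{(rm rm)*}&\frac12t^{2\delta}(1-t^2)^2\\
&\eta_v\xi&\text{(rm rm ur)}&\frac12t^{2\delta}(1-t)^2(1-t^2)\\
&f,f^*>0&\text{(rm rm rm)}&(1-t)(1-t^2)^2w_v(\omega)\\
\hline
\end{array}
\]
The sums over groups are read off from Lemma \ref{count} and
\eqref{classes}; the level $\lambda_{x,v}$ of \cite{KY1} is
$(f-f^*+\delta)/2$. We recover every entry of Tables 1--3 of \cite{KY1}
except the dyadic entries (rm rm)* and (rm rm ur). These are printed there
as
\[
\tfrac12t^{2\delta+2\lfloor\delta/2\rfloor}(1-t^2)^2
\quad\text{and}\quad
t^{2\delta}\bigl(1-\tfrac12t^{2\lfloor\delta/2\rfloor}\bigr)(1-t)^2(1-t^2).
\]
They agree with ours once $t^{2\lfloor\delta/2\rfloor}$ is replaced by $1$.
The same replacement turns the term
$t^{2\delta+2\lfloor\delta/2\rfloor+1}$ of the printed $E_v'$ into the term
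$t^{2\delta+1}$ of Proposition \ref{euler}.

The need for a correction can be seen without any analysis. Take $k=\Q$,
$\kt=\Q(\sqrt2)$ and $S=\{\infty,2\}$, so that $\delta=3$. The real fields
of index (rm) at $2$ are $F=\Q(\sqrt d)$ with $d>1$ squarefree and
$d\equiv1\pmod8$. The real fields of index (rm rm)*, other than $\kt$, are
exactly their partners $F^*=\Q(\sqrt{2d})$. Passing from $F$ to $F^*$
preserves $\gC_F\gC_{F^*}$ and multiplies the discriminant by $8$. So the
sum over the second family up to $X$ equals the sum over the first family
up to $X/8$, and the ratio of the two limits must be $2^{-6}$. Our table
gives $t^{2\delta}=2^{-6}$, whereas the printed entries give $2^{-8}$.

\end{document}
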